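\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ET}{\mathbf{E}}
\newcommand{\PT}{\mathbf{P}}

\title{Short Proofs of the Strong Laws for the Site Frequency Spectrum with Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a supercritical birth-death population in which mutations found clones that outgrow the wild type. Ahmed, Foo, Gunnarsson and Leder proved a law of large numbers for the number of clones of a given size, at large times and at large detection sizes. We give a one-page proof of their full theorem from the strong law for i.i.d.\ variables and basic martingale theory. The proof numbers the clones in order of appearance and counts the extinct ones too, after which a lower bound is all that is needed. It covers random fitness advances with any distribution. By conditioning on the mutation times, we also obtain short proofs of their theorems on the intermediate-frequency cutoff and on the largest clones.
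\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Site Frequency Spectrum, Branching Process, Strong Law of Large Numbers}

\noindent{\small\textbf{\textit{MSC2020---}} Primary: 60J80. Secondary: 60F15, 92D10, 92D25}

\section{Introduction}

A growing tumor contains many clones, each descended from a cell that acquired a driver mutation. Their sizes are recorded by the driver site frequency spectrum (SFS), whose entry $S_j(t)$ is the number of clones with $j$ cells at time $t$. Limit theorems for the SFS explain how its shape depends on the strength of selection.

Ahmed, Foo, Gunnarsson and Leder \cite{AFGL} analyzed the SFS when wild-type cells grow at rate $\lambda_0>0$ and mutant cells at rate $\lambda_1>\lambda_0$. Their Theorem 1 gives the almost sure and $L^2$ limit of $e^{-\lambda_0t}S_j(t)$, with versions for a fixed detection size and for random fitness. The proof extends work of Gunnarsson, Leder and Zhang \cite{GLZ} on neutral mutations, which builds on an argument of Harris \cite{Harris}. Ahmed, Foo and Leder \cite{AFL} have since added a central limit theorem. Our main aim is to give an elementary proof of Theorem 1 of \cite{AFGL}. We also treat the two other principal theorems of that paper.

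Strong laws for frequency spectra can also be approached through branching processes counted with random characteristics, as developed by Nerman \cite{Nerman} and by Jagers and Nerman \cite{JN}. Ta\"ib \cite{Taib} and Richard \cite{Richard} take this route for neutral alleles. Sorting individuals by age and applying a law of large numbers is an old idea in that theory and in the study of age distributions \cite{AK,Kuczek}. We use the idea, but none of the theorems. Our Lemma \ref{lem:ratio} is a ratio limit of the kind studied in \cite{Nerman,JN}, and our point is that here it can be proved in a few lines.

The objects in the limit are also known. Nicholson and Antal \cite{NA} and Cheek and Antal \cite{CA} describe a typical mutant clone as one observed at an exponential age, for deterministic wild-type growth and for small mutation rates respectively. When mutations occur only at divisions, the almost sure growth of the number of mutations is recorded in \cite[Section 3]{CA}, as a case of an urn theorem of Janson \cite{Janson}. The growth of the total mutant population is due to Durrett and Moseley \cite{DM}. We prove the versions that we need.

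\subsection{Outline}

Section \ref{sec:model} sets up the model and lists the two classical facts that we quote. Section \ref{sec:results} states the theorems for small, intermediate and large frequencies, and compares the proofs with earlier ones. Section \ref{sec:discussion} discusses the scope of the method. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:proof1} contains the entire proof of the main theorem.

\section{Models and notation}\label{sec:model}

We use the model of \cite{AFGL}, started from one type-0 (wild-type) cell. A type-0 cell divides at rate $a$, dies at rate $d$, and turns into a type-1 cell at rate $\mu$. With probability $v$, a type-0 division yields one cell of each type. Type-1 cells divide at rate $a+b$, where $b>0$, and die at rate $d$. Put
\[
\lambda_0=a(1-v)-d-\mu,\qquad \lambda_1=a+b-d,\qquad \nu=av+\mu,
\]
and assume $\lambda_0>0$ and $\nu>0$. Write $\alpha=\lambda_0/\lambda_1\in(0,1)$ and $q_1=\lambda_1/(a+b)$.

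Let $Z_0(t)$ be the number of type-0 cells and $M_t$ the number of mutations up to time $t$. The pair $(Z_0,M)$ is a Markov chain started at $(1,0)$, with the following jumps:
\begin{equation}\label{eq:jumps}
\begin{array}{c|cccc}
\text{jump}&(1,0)&(-1,0)&(0,1)&(-1,1)\\ \hline
\text{rate}&a(1-v)Z_0&dZ_0&avZ_0&\mu Z_0
\end{array}
\end{equation}
Let $\Omega_0^\infty$ be the event that $Z_0$ never hits $0$, and let $T_1<T_2<\cdots$ be the jump times of $M$. The clone founded at $T_i$ has size $X_i(s)$ at age $s$. Here $X_1,X_2,\dots$ are i.i.d.\ birth-death processes with rates $a+b$ and $d$, started from one cell and independent of $(Z_0,M)$. Both $M$ and $X_i$ are set to $0$ at negative times. Define
\[
Z_1(t)=\sum_{i\le M_t}X_i(t-T_i),\qquad
S_j(t)=\#\{i\le M_t:X_i(t-T_i)=j\}\quad(j\ge0).
\]
We include $j=0$, so that $\sum_{j\ge0}S_j(t)=M_t$. The detection times are $\tau_n=\inf\{t:Z_0(t)+Z_1(t)=n\}$.

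\medskip
{\bf\em Random fitness advances.} In this variant the $i$th clone has birth rate $a+B_i$, where the $B_i$ are i.i.d.\ copies of a variable $B\in[0,\infty)$, independent of $(Z_0,M)$. The SFS is then written $S_j^B$. The processes $X_i$ are still i.i.d., and still jump finitely often in bounded time. We write $P_j(s|b)$ for the probability that a clone with advance $b$ has size $j$ at age $s$.

\medskip
{\bf\em Classical facts.} Let $Z$ be a linear birth-death process with $Z(0)=1$ and net growth rate $\lambda>0$. Let $q$ be $\lambda$ divided by the birth rate. We use the following; see \cite[Chapter III]{AN} or \cite{Durrett}.
\begin{itemize}
\item[(F1)] $Z$ survives with probability $q$. The mean-one martingale $e^{-\lambda t}Z(t)$ converges a.s.\ and in $L^2$. Given survival, its limit is exponential with rate $q$.
\item[(F2)] Given $Z(s)>0$, the size $Z(s)$ equals $j\ge1$ with probability $u(1-u)^{j-1}$, where $u=q/(e^{\lambda s}-1+q)$. Note that $qe^{-\lambda s}\le u\le e^{-\lambda s}$.
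\end{itemize}
Fact (F2) is needed only for Theorem \ref{thm:cutoff}. We set $Y=\lim_t e^{-\lambda_0t}Z_0(t)$ and, for non-random $b$,
\[
V_i=\lim_{s\to\infty}e^{-\lambda_1s}X_i(s),\qquad W=\lim_{t\to\infty}e^{-\lambda_1t}Z_1(t).
\]
The existence of $W$ is part of Lemma \ref{lem:detect}.

\section{Results}\label{sec:results}

\subsection{Law of large numbers at small frequencies}

The main theorem is Theorem 1 of \cite{AFGL}. In that statement $B$ has a bounded density on a compact interval, with further conditions at the right endpoint. We need no such hypothesis.

\begin{theorem}\label{thm:main}
Fix $j\ge1$ and put
\[
K_j=\nu\int_0^\infty e^{-\lambda_0s}P_j(s|b)\,ds,\qquad
K_j^B=\nu\int_0^\infty e^{-\lambda_0s}\,\E[P_j(s|B)]\,ds.
\]
Conditional on $\Omega_0^\infty$,
\begin{align}
e^{-\lambda_0t}S_j(t)&\to K_jY&&\text{a.s.\ and in }L^2,\label{eq:time}\\
n^{-\lambda_0/\lambda_1}S_j(\tau_n)&\to K_jYW^{-\lambda_0/\lambda_1}&&\text{a.s.},\label{eq:size}
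\end{align}
and, for random fitness advances with any law on $[0,\infty)$,
\begin{equation}\label{eq:random}
e^{-\lambda_0t}S_j^B(t)\to K_j^BY\qquad\text{a.s.\ and in }L^2.
\end{equation}
The unconditional means satisfy $e^{-\lambda_0t}\E[S_j(t)]\to K_j$ and $e^{-\lambda_0t}\E[S_j^B(t)]\to K_j^B$.
\end{theorem}
\begin{proof}
See Section \ref{sec:proof1}.
\end{proof}

{\bf\em Comparison with earlier proofs.} In \cite{AFGL,GLZ}, $S_j$ is expanded into two infinite series of increasing processes, which count the $k$th entrances to size $j$ and the $k$th exits from it. Each term passes through successive $L^2$ approximations. A transience estimate makes the errors summable in $k$, and a criterion of Harris type turns them into almost sure convergence. None of these steps appears below. The route through random characteristics requires checking a moment condition on the supremum of a characteristic, and then leaves the convergence itself to Nerman's theorem. We do not need that theorem, or the renewal theory behind it.

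\subsubsection{Proof idea for Theorem \ref{thm:main}}

Write $S_j(t)=M_t\cdot(S_j(t)/M_t)$ and apply the i.i.d.\ strong law to each factor. For the first, the jump chain of $(Z_0,M)$ is a random walk. For the second, the clones with age in a given interval form a block of consecutive terms of the sequence $(X_i)$. Counting those that keep size $j$ over the whole interval bounds $S_j(t)/M_t$ from below. As the intervals shrink, the lower bounds for $j=0,1,2,\dots$ add up to one, so each of them is the limit. Time enters only through the endpoints of the blocks, so no interpolation between discrete times is required.

\subsection{The cutoff at intermediate frequencies}

Define $j_k^-(t)=\min\{j\ge1:S_j(t)\le k\}$ and $j_k^+(t)=\max\{j\ge1:S_j(t)\ge k\}$. On $\Omega_0^\infty$ the latter is defined for all large $t$, since $S_1(t)\to\infty$. For $k\ge2$ put
\[
\gamma=\frac{\lambda_0}{1+\alpha}=\frac{\lambda_0\lambda_1}{\lambda_0+\lambda_1},\qquad
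\gamma_k=\frac{\lambda_0}{1+\alpha-2/k}.
\]
The next result is Theorem 2 of \cite{AFGL}, with explicit bounds for each $k$.

\begin{theorem}\label{thm:cutoff}
Almost surely on $\Omega_0^\infty$, for all $k\ge2$ and either choice of sign,
\begin{align}
\gamma&\le\liminf_{t\to\infty}\frac{\log j_k^\pm(t)}{t}\le\limsup_{t\to\infty}\frac{\log j_k^\pm(t)}{t}\le\gamma_k,\label{eq:cuttime}\\
\frac{\gamma}{\lambda_1}&\le\liminf_{n\to\infty}\frac{\log j_k^\pm(\tau_n)}{\log n}\le\limsup_{n\to\infty}\frac{\log j_k^\pm(\tau_n)}{\log n}\le\frac{\gamma_k}{\lambda_1}.\label{eq:cutsize}
\end{align}
Hence, as $k\to\infty$, the lower and upper limits in \eqref{eq:cuttime} tend to $\lambda_0\lambda_1/(\lambda_0+\lambda_1)$, and those in \eqref{eq:cutsize} tend to $\lambda_0/(\lambda_0+\lambda_1)$.
\end{theorem}
\begin{proof}
See Section \ref{sec:proof2}.
\end{proof}

\subsubsection{Proof idea for Theorem \ref{thm:cutoff}}

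As in \cite{AFGL}, we combine factorial and Chernoff bounds with the Borel--Cantelli lemma, and use that a clone holds size $j$ for a time of order $1/j$. The saving comes from fixing all mutation times first and letting constants depend on them. This removes the moment estimates for $\sup_te^{-\lambda_0t}M_t$ and the lower-deviation estimate for $Z_0$ used in \cite{AFGL}. A single family of time windows then handles both bounds.

\subsection{Frequencies of the largest clones}

For $f\in(0,1)$ let $R_f(t)=\sum_{j>fZ_1(t)}S_j(t)$, and put $\xi_i=e^{-\lambda_1T_i}V_i$. The following is Theorem 4 of \cite{AFGL}.

\begin{theorem}\label{thm:large}
For each $f\in(0,1)$, almost surely on $\Omega_0^\infty$,
\begin{equation}\label{eq:Rf}
\lim_{n\to\infty}R_f(\tau_n)=\lim_{t\to\infty}R_f(t)=\#\{i:\xi_i>fW\}.
\end{equation}
Moreover, almost surely on $\Omega_0^\infty$,
\begin{gather}
\lim_{f\to0^+}\lim_{n\to\infty}f^\alpha R_f(\tau_n)=\lim_{f\to0^+}\lim_{t\to\infty}f^\alpha R_f(t)
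=\frac{\nu q_1^{1-\alpha}\Gamma(\alpha)}{\lambda_1}\,YW^{-\alpha},\label{eq:smallf}\\
\sup\supp\big(f\mapsto R_f(t)\big)=\frac{\max_iX_i(t-T_i)}{Z_1(t)}\to\frac{\sup_i\xi_i}{W}.\label{eq:max}
\end{gather}
The inner limits in \eqref{eq:smallf} exist simultaneously for all $f$ outside the countable set $\{\xi_i/W\}$. On that set they may be read as either lower or upper limits.
\end{theorem}
\begin{proof}
See Section \ref{sec:proof3}.
\end{proof}

\subsubsection{Proof idea for Theorem \ref{thm:large}}

The domination argument used in \cite{AFGL} to represent $W$ shows that the whole vector of clone frequencies converges in $\ell^1$. This yields \eqref{eq:Rf} and \eqref{eq:max} together. Given the mutation times, the $\xi_i$ are independent, and Chebyshev's inequality gives \eqref{eq:smallf}.

\section{Discussion}\label{sec:discussion}

\textbf{What the proof uses.} The fixed-time part of Theorem \ref{thm:main} requires only that the clone sizes be i.i.d.\ processes in $\{0,1,2,\dots\}$ with finitely many jumps in bounded time. They need not be Markov or supercritical, and they need not have finite means. This is why random fitness needs no separate argument. Deleterious mutations and competition within a clone are covered as well.

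\textbf{Limits of the method.} Independence between clones is essential, so the argument does not apply as it stands to the nested neutral clones of \cite{GLZ}. It also gives no rate of convergence; for fluctuations see \cite{AFL}. We do not revisit the propositions of \cite{AFGL} on Poisson limits and small mutation rates.

\section{Proofs}\label{sec:proofs}

\subsection{Law of large numbers at small frequencies}\label{sec:proof1}

The first two lemmas hold for fixed and for random fitness, and we write $S_j$ in both cases.

\begin{lemma}\label{lem:count}
$e^{-\lambda_0t}M_t\to\Theta:=\nu Y/\lambda_0$ a.s.\ and in $L^2$.
\end{lemma}
\begin{proof}
All rates in \eqref{eq:jumps} are proportional to $Z_0$. The jump chain of $(Z_0,M)$ is therefore a random walk with i.i.d.\ steps of mean $(\lambda_0,\nu)/(a+d+\mu)$, stopped when its first coordinate hits $0$. On $\Omega_0^\infty$ it is never stopped, and the strong law gives $M_t/Z_0(t)\to\nu/\lambda_0$. Off $\Omega_0^\infty$, $M$ is eventually constant and $Y=0$. This proves a.s.\ convergence.

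The process $D_t=\lambda_0M_t-\nu Z_0(t)$ has zero drift, and bounded jumps at total rate $(a+d+\mu)Z_0(t)$. So it is a martingale with variance at most $C\int_0^t\E[Z_0(s)]\,ds=\mathcal O(e^{\lambda_0t})$. Thus $e^{-\lambda_0t}D_t\to0$ in $L^2$, and (F1) gives the $L^2$ convergence.
\end{proof}

Let $A$ be exponential with rate $\lambda_0$ and independent of $X_1$, and put
\[
\pi_j=\P(X_1(A)=j)=\lambda_0\int_0^\infty e^{-\lambda_0s}\,\P(X_1(s)=j)\,ds,\qquad j\ge0.
\]

\begin{lemma}\label{lem:ratio}
Almost surely on $\Omega_0^\infty$, $S_j(t)/M_t\to\pi_j$ for all $j\ge0$.
\end{lemma}
\begin{proof}
On $\Omega_0^\infty$ we have $\Theta>0$, so $M_t\to\infty$ and $M_{t-s}/M_t\to e^{-\lambda_0s}$ for every $s$. Fix $j$ and an interval $I=[r,s)\subset[0,\infty)$, and let
\[
H(m)=\#\{i\le m:X_i\equiv j\text{ on }I\}.
\]
By the strong law, $H(m)/m\to\P(X_1\equiv j\text{ on }I)$ a.s. At time $t$, clone $i$ has age in $I$ exactly when $M_{t-s}<i\le M_{t-r}$. So at least $H(M_{t-r})-H(M_{t-s})$ clones have size $j$ and age in $I$, and
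\[
\frac{H(M_{t-r})-H(M_{t-s})}{M_t}\to(e^{-\lambda_0r}-e^{-\lambda_0s})\,\P(X_1\equiv j\text{ on }I).
\]
This limit equals $\P(A\in I,\ X_1\equiv j\text{ on }I)$. Sum over the intervals $[l/n,(l+1)/n)$, $l\ge0$, and let $I_n$ be the one that contains $A$. Fatou's lemma gives
\[
\liminf_{t\to\infty}\frac{S_j(t)}{M_t}\ge\P(X_1\equiv j\text{ on }I_n).
\]
Almost surely $A$ is not a jump time of $X_1$, so the right side tends to $\pi_j$ as $n\to\infty$. Only countably many pairs $(j,I)$ were used. Hence a.s.\ on $\Omega_0^\infty$ we have $\liminf_tS_j(t)/M_t\ge\pi_j$ for all $j\ge0$. Since $\sum_kS_k(t)/M_t=1=\sum_k\pi_k$, Fatou's lemma also gives
\[
\limsup_{t\to\infty}\frac{S_j(t)}{M_t}=1-\liminf_{t\to\infty}\sum_{k\ne j}\frac{S_k(t)}{M_t}\le1-\sum_{k\ne j}\pi_k=\pi_j.\qedhere
\]
\end{proof}

The last lemma is standard (compare \cite{DM,CA}) and concerns non-random $b$.

\begin{lemma}\label{lem:detect}
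Almost surely on $\Omega_0^\infty$, the limit $W$ exists in $(0,\infty)$, the times $\tau_n$ are finite and tend to infinity, and $ne^{-\lambda_1\tau_n}\to W$.
\end{lemma}
\begin{proof}
The drifts of $Z_0$ and $Z_1$ are $\lambda_0Z_0$ and $\lambda_1Z_1+\nu Z_0$. Hence
\[
e^{-\lambda_1t}\Big(Z_1(t)+\frac{\nu}{\lambda_1-\lambda_0}Z_0(t)\Big)
\]
is a nonnegative local martingale, and has a finite limit a.s. As $e^{-\lambda_1t}Z_0(t)\to0$, this limit is $W$. On $\Omega_0^\infty$ every $T_i$ is finite and $W\ge e^{-\lambda_1T_i}V_i$. Some $V_i$ is positive a.s.\ by (F1), so $W>0$. The total population thus tends to infinity. It moves by unit steps and is bounded on bounded time intervals, so $\tau_n<\infty$ and $\tau_n\to\infty$. Finally, $n=Z_0(\tau_n)+Z_1(\tau_n)\sim We^{\lambda_1\tau_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With the convention $0/0=0$, the ratio $S_j(t)/M_t$ lies in $[0,1]$. Therefore
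\[
|e^{-\lambda_0t}S_j(t)-\Theta\pi_j|\le|e^{-\lambda_0t}M_t-\Theta|+\Theta\,\Big|\frac{S_j(t)}{M_t}-\pi_j\Big|.
\]
The first term tends to $0$ a.s.\ and in $L^2$ by Lemma \ref{lem:count}. The second tends to $0$ a.s.\ by Lemma \ref{lem:ratio}, since $\Theta=0$ off $\Omega_0^\infty$. It is at most $\Theta\in L^2$, so it tends to $0$ in $L^2$ too. Both modes of convergence persist after conditioning on $\Omega_0^\infty$, which has positive probability.

Now $\Theta\pi_j$ equals $K_jY$ for fixed fitness and $K_j^BY$ for random fitness. This proves \eqref{eq:time} and \eqref{eq:random}. The limits of the means follow from the unconditional $L^2$ convergence and $\E[Y]=1$. For \eqref{eq:size}, Lemma \ref{lem:detect} gives
\[
n^{-\alpha}S_j(\tau_n)=(ne^{-\lambda_1\tau_n})^{-\alpha}\,e^{-\lambda_0\tau_n}S_j(\tau_n)\to W^{-\alpha}K_jY.\qedhere
\]
\end{proof}

\begin{remark}
By Scheff\'e's lemma, the convergence in Lemma \ref{lem:ratio} holds in total variation. The same proof therefore applies to the number of clones with size in any fixed set. This includes the counts $\sum_{k\ge j}S_k$ of \cite[Proposition 2]{AFGL}.
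\end{remark}

\subsection{Conditioning on the mutation times}\label{sec:condition}

From now on $b$ is non-random. We fix a path of $(Z_0,M)$ along which $e^{-\lambda_0t}M_t\to\Theta\in(0,\infty)$. By Lemma \ref{lem:count}, almost every path in $\Omega_0^\infty$ qualifies. Write $\PT$ and $\ET$ for probability and expectation over the clones, which remain i.i.d. By Fubini's theorem it suffices to prove Theorems \ref{thm:cutoff} and \ref{thm:large} $\PT$-a.s. Positive constants $c,C$ may depend on the fixed path and may change from line to line.

For all real $r$ we have $M_r\le Ce^{\lambda_0r}$. Since $\lambda_1>\lambda_0$, it follows that
\begin{equation}\label{eq:sum}
\sum_i\min\{1,e^{\lambda_1(r-T_i)}\}=\int_0^\infty\lambda_1e^{-\lambda_1z}M_{r+z}\,dz\le Ce^{\lambda_0r}.
\end{equation}

\subsection{The cutoff at intermediate frequencies}\label{sec:proof2}

Let $m_j(t)=\ET[S_j(t)]=\sum_{i\le M_t}P_j(t-T_i|b)$.

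\begin{lemma}\label{lem:mean}
For all $j\ge1$ and $t\ge0$ we have $m_j(t)\le Ce^{\lambda_0t}j^{-1-\alpha}$. For all large $t$ and all $1\le j\le e^{\gamma t}$ we have $m_j(t)\ge ce^{\lambda_0t}j^{-1-\alpha}$.
\end{lemma}
\begin{proof}
Put $r=t-\lambda_1^{-1}\log j$, so that $e^{\lambda_0r}/j=e^{\lambda_0t}j^{-1-\alpha}$. By (F1) and (F2), the $i$th term of $m_j(t)$ lies between $q_1u(1-u)^{j-1}$ and $u(1-u)^{j-1}$, where $u=u_i$ satisfies
\[
q_1e^{\lambda_1(T_i-r)}\le ju\le e^{\lambda_1(T_i-r)}.
\]
The numbers $ju(1-u)^{j-1}$ and $\binom{j+1}{2}u^2(1-u)^{j-1}$ are binomial probabilities, hence at most $1$. Therefore
\[
u(1-u)^{j-1}\le\frac1j\min\Big\{1,\frac2{ju}\Big\}\le\frac{2}{q_1j}\min\{1,e^{\lambda_1(r-T_i)}\},
\]
and \eqref{eq:sum} gives the upper bound.

If $T_i\in(r-1,r]$, then $q_1e^{-\lambda_1}\le ju\le1$. As $(1-1/j)^{j-1}\ge e^{-1}$, the $i$th term is then at least $c/j$. For large $r$ there are $M_r-M_{r-1}\ge ce^{\lambda_0r}$ such terms. This gives the lower bound, because $j\le e^{\gamma t}$ implies $r\ge(1-\gamma/\lambda_1)t$, and $\gamma<\lambda_1$.
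\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Fix $k\ge2$; constants may now depend on $k$. For $j\ge1$ consider a window $[t,t+1/j]$. Let $L$ count the clones that have size $j$ throughout the window, and $U$ those that have size $j$ at some time in it. Then $L\le S_j\le U$ on the window.

A clone of size $j$ makes no jump during a time $1/j$ with probability $e^{-\rho}$, where $\rho=a+b+d$. Hence
\[
\ET[L]=e^{-\rho}m_j(t),\qquad \ET[U]\le e^{\rho}m_j(t+1/j).
\]
The inequality uses the strong Markov property of each clone at its first visit to $j$ in the window. Both $L$ and $U$ are sums of independent indicators, so
\[
\PT(U\ge k)\le\ET\binom Uk\le\ET[U]^k,\qquad
\PT(L\le k)\le2^k\,\ET[2^{-L}]\le2^ke^{-\ET[L]/2}.
\]
For each $j$, cover $[n,n+1]$ by $j$ windows and apply Lemma \ref{lem:mean}. If $\beta>\gamma_k$, then
\begin{align*}
\PT\big(\exists j\ge e^{\beta n},\ \exists t\in[n,n+1]:S_j(t)\ge k\big)
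&\le C\sum_{j\ge e^{\beta n}}j\,(e^{\lambda_0n}j^{-1-\alpha})^k\\
&\le Ce^{kn[\lambda_0-\beta(1+\alpha-2/k)]}.
\end{align*}
If $0<\beta<\gamma$ and $n$ is large, then
\[
\PT\big(\exists\, 1\le j\le e^{\beta n},\ \exists t\in[n,n+1]:S_j(t)\le k\big)
\le2^ke^{2\beta n}\exp\big(-ce^{n[\lambda_0-\beta(1+\alpha)]}\big).
\]
Both bounds are summable in $n$. The Borel--Cantelli lemma, applied for rational $\beta$, shows that a.s.
\[
\limsup_{t\to\infty}\frac{\log j_k^+(t)}t\le\gamma_k,\qquad\liminf_{t\to\infty}\frac{\log j_k^-(t)}t\ge\gamma.
\]
Whenever $j_k^-(t)\ge2$, more than $k$ clones have size $j_k^-(t)-1$, so $j_k^-(t)\le j_k^+(t)+1$. This proves \eqref{eq:cuttime}. Lemma \ref{lem:detect} gives $\log n\sim\lambda_1\tau_n$, and \eqref{eq:cutsize} follows.
\end{proof}

\subsection{Frequencies of the largest clones}\label{sec:proof3}

\begin{proof}[Proof of Theorem \ref{thm:large}]
As $\tau_n\to\infty$, it is enough to treat the limits in $t$. The i.i.d.\ variables $V_i^*=\sup_se^{-\lambda_1s}X_i(s)$ are integrable, by (F1) and Doob's $L^2$ inequality. Taking $r=0$ in \eqref{eq:sum} shows that $\sum_ie^{-\lambda_1T_i}V_i^*$ has finite mean, so it is finite a.s. By dominated convergence, $(e^{-\lambda_1t}X_i(t-T_i))_i\to(\xi_i)_i$ in $\ell^1$. Thus $W=\sum_i\xi_i$, and
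\[
\big(X_i(t-T_i)/Z_1(t)\big)_i\to(\xi_i/W)_i\quad\text{in }\ell^1,\text{ a.s.}
\]
This gives \eqref{eq:max}. With $N(x)=\#\{i:\xi_i>x\}$, it also gives, for all $f$ at once,
\begin{equation}\label{eq:sandwich}
N(fW)\le\liminf_{t\to\infty}R_f(t)\le\limsup_{t\to\infty}R_f(t)\le\#\{i:\xi_i\ge fW\}.
\end{equation}
The two ends agree unless $\xi_i=fW$ for some $i$, that is, $(1-f)\xi_i=f\sum_{l\ne i}\xi_l$. The last sum is a.s.\ positive and is independent of $\xi_i$, which has no atom in $(0,\infty)$. For fixed $f$ a tie therefore has probability zero, and \eqref{eq:Rf} follows.

It remains to let $f\to0^+$. With $M_{-\infty}=0$,
\[
x^\alpha\ET[N(x)]=x^\alpha\sum_i\PT(V_1\ge xe^{\lambda_1T_i})=\ET\big[x^\alpha M_{\lambda_1^{-1}\log(V_1/x)}\big].
\]
The variable in the last expectation is at most $CV_1^\alpha$, and it tends to $\Theta V_1^\alpha$ as $x\to0^+$. By dominated convergence and (F1),
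\[
x^\alpha\ET[N(x)]\to\Theta q_1^{1-\alpha}\Gamma(1+\alpha)=\frac{\nu q_1^{1-\alpha}\Gamma(\alpha)}{\lambda_1}\,Y=:\Lambda.
\]
Since $N(x)$ is a sum of independent indicators, its variance is at most its mean. For $x_n=n^{-2/\alpha}$, the variance of $x_n^\alpha N(x_n)$ is therefore at most $Cn^{-2}$. Chebyshev's inequality and the Borel--Cantelli lemma give $x_n^\alpha N(x_n)\to\Lambda$ a.s. As $N$ is monotone and $x_{n+1}/x_n\to1$, we get $x^\alpha N(x)\to\Lambda$ a.s.\ as $x\to0^+$.

The right end of \eqref{eq:sandwich} is at most $N((1-\varepsilon)fW)$ for every $\varepsilon\in(0,1)$. So both ends, multiplied by $f^\alpha$, tend to $\Lambda W^{-\alpha}$. This is \eqref{eq:smallf}.
\end{proof}

\end{document}
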